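\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Homb}{\mathcal{H}om}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}

\title[Lefschetz formula via operators of finite rank]{The holomorphic Lefschetz formula for dg-categories via operators of finite rank}
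\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Polishchuk's holomorphic Lefschetz formula for an endofunctor of a dg-category. We show that the canonical pairing in this formula is the ordinary supertrace of an operator of finite rank. The formula then reduces to the identity $\str(PQ)=\pm\str(QP)$. The same description shows that the pairing is perfect. Neither argument needs smoothness. We also give a direct proof of the formula for matrix factorizations in the case of an isolated fixed point.
\end{abstract}

\maketitle

Let $\CC$ be a dg-category over a field $k$, let $F$ be an endofunctor of the perfect derived category $\per(\CC)$ given by a kernel, and let $G$ be its right adjoint. Homogeneous morphisms $\alpha:A\to F(A)$ and $\beta:F(B)\to B$, where $A,B\in\per(\CC)$, define an operator
\begin{equation}\label{operator-eq}
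(F,\alpha,\beta)_*:\Hom(A,B)\to\Hom(A,B):\quad
f\mapsto(-1)^{|\alpha|(|\beta|+|f|)}\,\beta\circ F(f)\circ\alpha .
\end{equation}
For smooth and proper $\CC$, Polishchuk \cite{P} computed its supertrace in terms of the Hochschild homology $\Tr(F)$ and $\Tr(G)$ of $\CC$ with coefficients in the kernels of $F$ and $G$. His answer involves the boundary-bulk maps
$$\tau^A_F:\Hom(A,F(A))\to\Tr(F),\qquad \tau^B_G:\Hom(B,G(B))\to\Tr(G)$$
and a canonical pairing $\lan\cdot,\cdot\ran_{F,G}:\Tr(F)\ot\Tr(G)\to k$, whose definitions are recalled in Sections \ref{bb-sec} and \ref{compare-sec}. The purpose of this note is to give a short proof of his theorem, in the following form.

\begin{thm}\label{main-thm}
Assume that every morphism complex of $\CC$ has finite-dimensional total cohomology, and let $F$ be given by a kernel in $\per(\CC^{op}\ot\CC)$.

\noindent
(i) For all $A,B,\alpha,\beta$ as above one has
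\begin{equation}\label{HLF-eq}
\str\bigl((F,\alpha,\beta)_*,\Hom(A,B)\bigr)=\lan\tau^A_F(\alpha),\tau^B_G(\wt\beta)\ran_{F,G},
\end{equation}
where $\wt\beta:B\to G(B)$ corresponds to $\beta$ by adjunction.

\noindent
(ii) The spaces $\Tr(F)$ and $\Tr(G)$ are finite-dimensional, and the pairing $\lan\cdot,\cdot\ran_{F,G}$ is perfect.
\end{thm}

The main theorem of \cite{P} (proved in Sec.\ 3.1 there) is part (i) for smooth and proper $\CC$ with a generator. Under the same assumptions, part (ii) is proved in \cite[Sec.\ 2.3]{P}. If $\CC$ is not smooth, $G$ is to be understood as a functor on the derived category of all modules.

For $F=\Id$ the formula \eqref{HLF-eq} is the Cardy condition of \cite{CW}, \cite{PV}, \cite{Petit}. It extends the Riemann--Roch theorem of Shklyarov \cite{Shk}, which also does not require smoothness. The proof in \cite{P} develops a functoriality of the spaces $\Tr(F)$ and applies it to a functor on $\per(\CC^{op}\ot\CC)$. One has to show that this functoriality respects compositions, tensor products and passage to the opposite category, and then to identify the resulting operator with \eqref{operator-eq}. Perfectness is obtained by constructing a Casimir element. Functoriality of traces is also the basis of the more general treatments of such formulas in bicategories and higher categories (see \cite{PS}, \cite{BN}, \cite{KP}, \cite{CP}).

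Our proof starts from the case when $\CC$ is a finite-dimensional algebra and $A$, $B$ are free modules. Then $\Hom(A,B)$ is a space of matrices over $\CC$, and \eqref{operator-eq} is a block matrix whose blocks are operators $\rho_{x,y}$ on $\CC$. Here $x$ is a matrix entry of $\alpha$ and $y$ is a matrix entry of $\wt\beta$. The formula \eqref{HLF-eq} just says that its trace is the sum of the traces of the diagonal blocks. For a dg-category this reasoning breaks down, since the blocks act on infinite-dimensional complexes and need not commute with the differential. Our observation is that one homotopy, depending only on the kernels, moves all the $\rho_{x,y}$ simultaneously to operators of finite rank. After that the naive computation is valid as it stands. We use no results of \cite{P}, only its definitions, and the only input is the basic theory of semi-free resolutions.

The idea of expressing the pairing through traces of two-sided multiplication operators is due to Shklyarov \cite{Shk}. The closest argument known to us comes from Sheridan's chain-level formula \cite[Prop.\ 5.22]{Sher} for $A_\infty$-categories with finite-dimensional morphism spaces. It gives the case $F=\Id$ at once for objects of such a category, and one reaches general $\CC$, $A$, $B$ through minimal models and the Morita invariance of the pairing \cite[Prop.\ 5.20]{Sher}. Our homotopy replaces both of these steps and works for every $F$. For $F=\Id$, see also Han's matrix computations for finite-dimensional algebras \cite{Han} and Minamoto's treatment of the pairing through Serre duality \cite{Min}.

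In Section \ref{mf-sec} we give an independent short proof of the explicit formula for matrix factorizations stated in the introduction to \cite{P}. We do not revisit the other applications of \eqref{HLF-eq} given there, such as Lefschetz reciprocity.

\medskip

\noindent
{\it Convention}. The dg-category $\CC$ is small and satisfies the finiteness assumption of Theorem \ref{main-thm}. Complexes are either all $\mathbb Z$-graded or all $\mathbb Z/2$-graded. We write $\Homb$ for complexes of morphisms, $\Hom$ for their cohomology, and $V^*$ for the graded dual of $V$ over $k$. The symbol $\pm$ always denotes the Koszul sign of the permutation of the homogeneous symbols in a formula. These signs are multiplicative, so the sign at the end of a computation is determined by the final order of the symbols.

\section{Kernels and traces}

\subsection{Modules and kernels}\label{ker-sec}

We recall some standard facts (see \cite{Keller}, \cite{Dr}). Every dg-module has a semi-free resolution. If $P$ is semi-free, then $\Homb(P,?)$ and tensoring with $P$ preserve quasi-isomorphisms. The external tensor product of semi-free modules is semi-free. The perfect modules form the thick subcategory generated by the representable ones. We represent all perfect modules and kernels by semi-free ones.

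Let $\CC(U,V)$ be the complex of morphisms from $U$ to $V$, and set $h_V=\CC(?,V)$. For a right module $A$ we have $A(U)=\Homb(h_U,A)$, and the dual left module is $A^\vee(U)=\Homb(A,h_U)$. Thus, elements of $A$ and $A^\vee$ are morphisms of modules, and we write their compositions by juxtaposition. If $A$ is perfect, then for every right module $M$ the map
\begin{equation}\label{dual-eq}
M\ot_\CC A^\vee\to\Homb(A,M):\quad m\ot a'\mapsto ma'
\end{equation}
is a quasi-isomorphism, since it is an isomorphism for representable $A$. Similarly, $\Hom(A,B)$ is finite-dimensional for perfect $A$ and $B$.

For a bimodule $K$ we treat elements of $K(U,V)$ as arrows from $U$ to $V$, which can be composed on both sides with morphisms of $\CC$. The functor with kernel $K$ is $F(M)=M\ot_\CC K$. The kernel of its right adjoint is
$$K^T(U,V)=\Homb(K(?,U),h_V)$$
(see \cite[Sec.\ 6.2]{Keller}). We choose a semi-free resolution $L\to K^T$, so that $G(M)=M\ot_\CC L$. Evaluation gives a closed bimodule map of degree zero
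\begin{equation}\label{eps-eq}
\eps:L\ot_\CC K\to\CC,
\end{equation}
and the adjunction morphism $FG(M)\to M$ is $\id_M\ot\eps$.

\subsection{Boundary-bulk map}\label{bb-sec}

For a semi-free bimodule $K$ the tensor product with the diagonal over $\CC^{op}\ot\CC$ is the complex
$$\Tr(K)=\Bigl(\bigoplus_U K(U,U)\Bigr)\Big/\bigl(px-(-1)^{|p||x|}xp\bigr),$$
where $x\in K(U,U')$ and $p\in\CC(U',U)$. We denote the class of $x\in K(U,U)$ by $[x]$. By definition, $\Tr(F)=H^*\Tr(K)$ and $\Tr(G)=H^*\Tr(L)$.

By \eqref{dual-eq}, $\Hom(A,F(A))$ is the cohomology of $A\ot_\CC K\ot_\CC A^\vee\simeq\Tr(A^\vee\ot_k F(A))$. The map $\tau^A_F$ of \cite[Sec.\ 2.2]{P} is obtained by applying $\Tr$ to the contraction $A^\vee\ot_k A\ot_\CC K\to K$. In other words, it is the Hattori--Stallings trace
\begin{equation}\label{tauA-eq}
\tau^A_F(a\ot x\ot a')=\pm[(a'a)x].
\end{equation}
In the same way,
\begin{equation}\label{tauB-eq}
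\tau^B_G(b\ot y\ot b')=\pm[(b'b)y]=\pm[y(b'b)].
\end{equation}

\subsection{Operators of finite rank}

For complexes of vector spaces $V$ and $W$, the operators of finite rank form the subcomplex $W\ot_k V^*\subset\Homb_k(V,W)$. For $V=W$ the supertrace of such operators is the evaluation map $V\ot_k V^*\to k$, so it is a chain map. We have
\begin{equation}\label{cyc-eq}
\str(PQ)=(-1)^{|P||Q|}\str(QP)
\end{equation}
whenever one of $P$, $Q$ has finite rank.

\begin{lem}\label{rank-lem}
Assume that $V$ has finite-dimensional total cohomology.

\noindent
(i) The embedding $W\ot_k V^*\subset\Homb_k(V,W)$ is a quasi-isomorphism.

\noindent
(ii) A closed endomorphism of $V$ of finite rank has the same supertrace as the induced endomorphism of $H^*(V)$.
\end{lem}

\begin{proof}
(i) We may replace $V$ by the homotopy equivalent complex $H^*(V)$, for which the embedding is an equality.

(ii) We may assume that the endomorphism has degree zero, since otherwise both supertraces vanish. Its image $I$ is a finite-dimensional subcomplex, through which it factors. By \eqref{cyc-eq}, its supertraces on $V$ and on $H^*(V)$ equal those on $I$ and on $H^*(I)$, respectively. The last two agree by the Hopf trace formula.
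\end{proof}

\section{The canonical pairing}

\subsection{The pairing as a supertrace}\label{pairing-sec}

Let $K$ and $L$ be any semi-free bimodules, and let $\eps:L\ot_\CC K\to\CC$ be a closed bimodule map of degree zero. Elements $x\in K(U,U')$ and $y\in L(V',V)$ define an operator
\begin{equation}\label{rho-eq}
\rho_{x,y}:\CC(U',V')\to\CC(U,V):\quad r\mapsto\pm\eps(yr\ot x).
\end{equation}
The complexes $\Homb_k(\CC(U',V'),\CC(U,V))$ form a module $\EE$ in the four variables $U,U',V',V$, and so does $K\ot_k L$. A morphism of modules $\si:K\ot_k L\to\EE$ is a family of operators $\si_{x,y}$, bilinear in $x$ and $y$, such that
\begin{equation}\label{equiv-eq}
\si_{pxp',\,q'yq}(r)=\pm\, q'\,\si_{x,y}(qrp)\,p'
\end{equation}
for all composable morphisms $p,p',q,q'$ of $\CC$. In particular, $\rho$ is a closed morphism of degree zero.

By Lemma \ref{rank-lem}(i), the submodule $\EE_0\subset\EE$ of operators of finite rank is quasi-isomorphic to $\EE$. Since $K\ot_k L$ is semi-free, there is a closed morphism of degree zero
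$$\bar\rho:K\ot_k L\to\EE_0\quad\text{homotopic to $\rho$ as a map to $\EE$},$$
and it is unique up to homotopy.

\begin{defi}\label{pairing-def}
For $x\in K(U,U)$ and $y\in L(V,V)$ we set
$$\lan[x],[y]\ran_\eps=\str\bigl(\bar\rho_{x,y},\CC(U,V)\bigr).$$
\end{defi}

By \eqref{equiv-eq} and \eqref{cyc-eq}, the right-hand side is unchanged when $px$ is replaced by $\pm xp$, or $qy$ by $\pm yq$. So we get a chain map $\Tr(K)\ot_k\Tr(L)\to k$. The same construction applies to homotopies, so the induced pairing on cohomology depends only on the homotopy class of $\eps$. For closed maps $u:K_1\to K$ and $v:L_1\to L$ of degree zero, the map $\bar\rho\circ(u\ot v)$ serves as $\bar\rho$ for $\eps\circ(v\ot u)$. Hence, on cohomology,
\begin{equation}\label{nat-eq}
\lan u_*\xi,v_*\zeta\ran_\eps=\lan\xi,\zeta\ran_{\eps\circ(v\ot u)}.
\end{equation}

\subsection{Comparison with Polishchuk's definition}\label{compare-sec}

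From now on $L$ and $\eps$ are as in \eqref{eps-eq}. Let us recall the definition of $\lan\cdot,\cdot\ran_{F,G}$ from \cite[Sec.\ 2.1, 2.3]{P}.

Set $\CC^e=\CC^{op}\ot\CC$, and view the diagonal $\De$ as a left $\CC^e$-module. Then $\EE=\Homb_k(\De,\De)$ and $\EE_0=\De\ot_k\De^*$ as $\CC^e$-bimodules. View $X=K\ot_k L$ as a $\CC^e$-bimodule in such a way that $X\ot_{\CC^e}\De=L\ot_\CC K$. This is the kernel of the functor denoted $F'\Box G$ in \cite{P}. We have $\Tr_{\CC^e}(X)=\Tr(K)\ot_k\Tr(L)$, and $\eps$ becomes a map $t:X\ot_{\CC^e}\De\to\De$.

The functor $?\ot_{\CC^e}\De$ has the right adjoint $?\ot_k\De^*$. The counit of this adjunction is the evaluation map. The unit $\eta:\CC^e\to\EE_0$ is the morphism in the derived category whose composition with the embedding $i:\EE_0\to\EE$ is the action of $\CC^e$ on $\De$. The pairing $\lan\cdot,\cdot\ran_{F,G}$ is the composition
\begin{multline}\label{P-def-eq}
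\Tr_{\CC^e}(X)\xrightarrow{\ \eta\ }\Tr_{\CC^e}(X\ot_{\CC^e}\De\ot_k\De^*)\\
\simeq\De^*\ot_{\CC^e}X\ot_{\CC^e}\De\xrightarrow{\ t\ }\De^*\ot_{\CC^e}\De\to k,
\end{multline}
where all functors are derived and the isomorphism is the cyclic permutation of factors.

\begin{prop}\label{compare-prop}
One has $\lan\cdot,\cdot\ran_{F,G}=\lan\cdot,\cdot\ran_\eps$.
\end{prop}

\begin{proof}
The permutation of factors is natural, so in \eqref{P-def-eq} we can apply $t$ before permuting. Thus, \eqref{P-def-eq} is $\Tr_{\CC^e}(\lambda)$ followed by the supertrace, where
$$\lambda=(t\ot\id)\circ(\id\ot\eta):X\to\EE_0 .$$
The map $t\ot\id$ is the restriction to $X\ot_{\CC^e}\EE_0$ of the bimodule map
$$X\ot_{\CC^e}\EE\to\EE:\quad(x\ot y)\ot S\mapsto\rho_{x,y}\circ S,$$
which sends $(x\ot y)\ot\id$ to $\rho_{x,y}$. Hence, $i\circ\lambda=\rho$ in the derived category, that is, $\lambda$ is represented by $\bar\rho$.
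\end{proof}

\section{The Lefschetz formula}

\subsection{Computation of the supertrace}\label{proof-sec}

\begin{proof}[Proof of Theorem \ref{main-thm}(i)]
Using \eqref{dual-eq}, represent $\alpha$ and $\wt\beta$ by cycles
$$\sum a\ot x\ot a'\in A\ot_\CC K\ot_\CC A^\vee,\qquad
\sum b\ot y\ot b'\in B\ot_\CC L\ot_\CC B^\vee .$$
For a morphism of modules $\si:K\ot_k L\to\EE$, not necessarily closed, define an operator $T_\si$ on the complex $\Homb(A,B)$ by the finite double sum
\begin{equation}\label{T-eq}
T_\si(f)=\sum\pm\, b\,\si_{x,y}(b'fa)\,a' .
\end{equation}
By \eqref{equiv-eq}, this does not depend on how the two cycles are written as sums. The assignment $\si\mapsto T_\si$ commutes with the differentials up to the Koszul sign, because it is built from two cycles by compositions and evaluations. In particular, $T_\rho$ and $T_{\bar\rho}$ are closed and homotopic.

Since $\beta=(\id\ot\eps)\circ F(\wt\beta)$, we have
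$$\beta\circ F(f)\circ\alpha=\sum b\,\eps(y\,b'fa\ot x)\,a' .$$
Comparing with \eqref{rho-eq}, we see that $T_\rho$ induces $(F,\alpha,\beta)_*$ on cohomology. Therefore, so does $T_{\bar\rho}$. But $T_{\bar\rho}$ has finite rank, so by Lemma \ref{rank-lem}(ii) the left-hand side of \eqref{HLF-eq} equals $\str(T_{\bar\rho})$.

Each summand of $T_{\bar\rho}$ has the form $\pm Q\circ\bar\rho_{x,y}\circ P$, where $P(f)=\pm b'fa$ and $Q(r)=\pm bra'$. Since $PQ(r)=\pm(b'b)r(a'a)$, the identities \eqref{cyc-eq} and \eqref{equiv-eq} give
$$\str(T_{\bar\rho})=\sum\pm\str(\bar\rho_{x,y}\circ PQ)=\sum\pm\str\bigl(\bar\rho_{(a'a)x,\;y(b'b)}\bigr).$$
The last sign is that of the permutation from $(a,x,a',b,y,b')$ to $(a',a,x,y,b',b)$, so it is the product of the signs in \eqref{tauA-eq} and \eqref{tauB-eq}. By Definition \ref{pairing-def}, the last sum is therefore $\lan\tau^A_F(\alpha),\tau^B_G(\wt\beta)\ran_\eps$. By Proposition \ref{compare-prop}, this is the right-hand side of \eqref{HLF-eq}.
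\end{proof}

\begin{rem}
With $\lan\cdot,\cdot\ran_\eps$ on the right-hand side, the computation uses neither the perfectness of $K$ nor the adjointness of $F$ and $G$. It applies to any $K$, $L$, $\eps$ as in Section \ref{pairing-sec} and any morphism $\wt\beta:B\to B\ot_\CC L$, if one sets $\beta=(\id\ot\eps)\circ F(\wt\beta)$.
\end{rem}

\subsection{Perfectness of the pairing}

\begin{proof}[Proof of Theorem \ref{main-thm}(ii)]
For every semi-free bimodule $K$, with a semi-free resolution $L\to K^T$, the pairing defines a map
$$\theta_K:H^*\Tr(L)\to\bigl(H^*\Tr(K)\bigr)^* .$$
This map is natural in $K$. Indeed, the transpose of a closed map $u:K_1\to K_2$ of degree zero lifts up to homotopy to $v:L_2\to L_1$. The maps $\eps_2\circ(\id\ot u)$ and $\eps_1\circ(v\ot\id)$ from $L_2\ot_\CC K_1$ to $\CC$ are homotopic, so $\lan u_*\xi,\zeta\ran_{\eps_2}=\lan\xi,v_*\zeta\ran_{\eps_1}$ by \eqref{nat-eq}.

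The source and the target of $\theta$ take distinguished triangles to long exact sequences. By the five lemma, the bimodules $K$ such that every $\theta_{K[n]}$ is an isomorphism of finite-dimensional spaces form a thick subcategory. So it suffices to treat a shift of a representable bimodule. It has the form $K=N\ot_k h_W$, where $N$ is a shift of a representable left module.

In this case $K^T(U,V)=\Homb_k(N(U),\CC(W,V))$. By Lemma \ref{rank-lem}(i), we can take $L=\CC(W,?)\ot_k M$, where $M\to N^*$ is a semi-free resolution. Let $\phi:M\ot_\CC N\to k$ be the corresponding pairing. Then
$$\rho_{n\ot p,\;q\ot m}(r)=\pm\,\phi(mr\ot n)\,qp .$$
These operators have rank at most one, so we can take $\bar\rho=\rho$. The maps $n\mapsto[n\ot\id_W]$ and $m\mapsto[\id_W\ot m]$ identify $N(W)$ with $\Tr(K)$ and $M(W)$ with $\Tr(L)$. Under these identifications,
$$\lan n,m\ran_\eps=\str\bigl(r\mapsto\pm\phi(mr\ot n)\id_W\bigr)=\pm\phi(m\ot n).$$
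This pairing is perfect on cohomology, since $M(W)\to N(W)^*$ is a quasi-isomorphism and $H^*N(W)$ is finite-dimensional.
\end{proof}

\subsection{Example: an isolated fixed point for matrix factorizations}\label{mf-sec}

Let $R=k[[x_1,\ldots,x_n]]$, and let $w\in R$ be an isolated singularity, so that the algebra $R/(\partial_1w,\ldots,\partial_nw)$ is finite-dimensional. Suppose that $w$ is invariant under the substitution $x_j\mapsto t_jx_j$, where $t_j\in k\setminus\{0,1\}$. This substitution defines an autoequivalence $t^*$ of the category of matrix factorizations of $w$.

In \cite{P} the following formula is deduced from \eqref{HLF-eq} by computing the boundary-bulk maps and the pairing. One can also obtain it directly, by the classical Koszul complex argument that computes the Hilbert series of a polynomial ring.

\begin{prop}[Polishchuk]
Let $A$ and $B$ be matrix factorizations of $w$, and let $\alpha:A\to t^*A$ and $\beta:t^*B\to B$ be closed homogeneous morphisms. Then
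$$\str\bigl((t^*,\alpha,\beta)_*,\Hom(A,B)\bigr)=\str(\alpha|_0)\cdot\str(\beta|_0)\cdot\prod_{j=1}^n(1-t_j)^{-1},$$
where $|_0$ denotes restriction to the origin.
\end{prop}

\begin{proof}
If $\alpha$ and $\beta$ have different parities, then both sides vanish. Otherwise \eqref{operator-eq} defines an even closed operator $T$ on the complex $C_0=\Homb(A,B)$ of free $R$-modules of finite rank, and $T(x_jf)=t_jx_jT(f)$. Differentiating the equation $\delta^2=w\cdot\id$ for the differential of $B$ shows that each $\partial_jw$ acts on $C_0$ by a null-homotopic map. Hence, $H^*(C_0)$ is finite-dimensional.

Set $C_j=C_0/(x_1,\ldots,x_j)C_0$. The exact sequences
$$0\to C_{j-1}\xrightarrow{\ x_j\ }C_{j-1}\to C_j\to0$$
show that all $H^*(C_j)$ are finite-dimensional. They are compatible with the operators $t_jT$, $T$, $T$ on the three terms. By additivity of the supertrace,
$$\str(T,H^*(C_j))=(1-t_j)\str(T,H^*(C_{j-1})).$$
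Finally, $C_n=\Homb_k(A|_0,B|_0)$ is finite-dimensional, and $T$ acts on it as the tensor product of $\beta|_0$ with the transpose of $\alpha|_0$. Thus, $\str(T,H^*(C_n))=\str(\alpha|_0)\str(\beta|_0)$, and the formula follows.
\end{proof}

\end{document}
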